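\documentclass{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\ep{\epsilon}
\def\MS{\overline{\rm MS}}

\begin{document}

\title{Soft Gluon Resummation of the Complete Timelike Splitting Matrix through the Fifth Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the five leading classes of soft gluon logarithms (N$^4$LL) in all four $\MS$ singlet splitting functions for fragmentation, in closed form and with all colour factors. This is the accuracy that removes every first moment pole from NNLO evolution. The complete resummed matrix was previously available for three classes. Starting from DGLAP/BFKL mixing and reciprocity, we show that the matrix is determined by four scheme invariants, three of which contain no soft gluon logarithms. The constants that the three-loop splitting functions leave open follow from a one-loop collinear integral and a two-loop soft integral, both evaluated in $d$ dimensions. The same integrals reproduce known three-loop logarithms. We also predict four-loop logarithms, and extend a relation among the first moments that had been observed at NNLL.
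\end{abstract}

\section{Introduction}

The splitting functions that govern fragmentation functions (FFs) are known to next-to-next-to-leading order (NNLO) \cite{MV,AMV,CYZZ}. At small $x$ they are dominated by soft gluon logarithms (SGLs), which in Mellin space are the terms $\alpha_s^l/\omega^{2l-m}$. The integer $m$ is the class of the SGL, and class $m$ is also called N$^{m-1}$LL. Reference \cite{Albino} proposed to sum the SGLs class by class and add the fixed order (FO) remainder, and carried this out for $m=1$ at LO. To remove all poles at $\omega=0$ one needs $m\le3$ at NLO and $m\le5$ at NNLO.

The $\MS$ matrix for $m\le 3$, and its entries $P_{qq}$ and $P_{qg}$ for $m=4$, were obtained by Vogt \cite{Vogt} and by Kom, Vogt and Yeats \cite{KVY}, who inferred closed forms from long series. They also treated $P_{gg}$ at $C_F=0$ for $m=4,5$, up to one spacelike constant. NNLO evolution is still matched to NNLL only \cite{AKRS,BS}. Further progress has come from the connection with BFKL dynamics \cite{NR}, and in particular from the mixing of DGLAP and BFKL detectors found by Chang, Chen, Simmons-Duffin and Zhu \cite{CCSZ}. Wang has computed this mixing at two loops \cite{W1} and obtained N$^4$LL growth rates of multiplicities, which refer to $\omega=0$ \cite{W2}. In those two papers the conversion to $\MS$ splitting functions is made order by order, through three loops.

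Here we solve that conversion to all orders in $\alpha_s$, with the full dependence on $\omega$ that evolution in $x$ space requires. Our main result, Eqs.~(\ref{main})--(\ref{const}), is the complete $\MS$ matrix for $m\le5$. The way in which an $\ep$-dependent constant generates an off-diagonal $\MS$ entry has a spacelike precedent in Refs.~\cite{CH,CC}.

\section{SGL Resummation in $d$ Dimensions}

\subsection{Evolution Equations}

We write $f(\omega)=\int_0^1dx\,x^\omega f(x)$ and $a=\alpha_s/(4\pi)$. In $d=4-2\ep$ dimensions, the derivative $\theta=d/d\ln Q^2$ acts on functions of $a$ as
\beq
\theta=-(\ep+b)\,a\partial_a,\qquad b=\beta_0a+\beta_1a^2+\dots
\eeq
Only the singlet sector has poles at $\omega=0$. With $D=(D_\Sigma,D_g)^T$, where $D_\Sigma$ is the average of the quark and antiquark FFs, it obeys
\beq
\theta D=PD,\qquad
P=\begin{pmatrix}P_{qq}&P_{gq}\\P_{qg}&P_{gg}\end{pmatrix}
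=\sum_{l\ge0}a^{l+1}P^{(l)} .
\label{dglap}
\eeq
The eigenvalues of $P$ are $\gamma_\pm$, where $\gamma_+=4C_Aa/\omega+\dots$, and we define
\beq
\begin{gathered}
\Delta=\gamma_+-\gamma_-=a\Delta_0+a^2\Delta_1+\dots,\\
\rho=C_F/C_A,\qquad n=n_f/C_A,\qquad \nu=\rho n,\qquad \kappa=n(1-2\rho).
\end{gathered}
\eeq
We assign weight 1 to $\omega$ and $\ep$ and weight 2 to $a$, so that class $m$ has weight $m$. A quantity is called \emph{regular} if it is a formal power series in $a$, $\omega$ and $\ep$. It is called \emph{finite} if it is a power series in $a$ and $\ep$ whose coefficients are Laurent series in $\omega$.

Let $\hat F$ be the matrix of unfactorized partonic cross sections. Its rows refer to a quark source and a gluon source, its columns to an observed (anti)quark and gluon, and $\hat F=1$ at $a=0$. Mass factorization states that $\hat F=CZ$, where $C$ is finite, $\theta Z=PZ$, and $C=Z=1$ at $a=0$. We take two further results from the literature.

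\paragraph{DGLAP/BFKL mixing.}
The BFKL detector in the null direction $z$ gives a partonic state the weight
\beq
\sum_{i\ne j}{\bf T}_i\cdot{\bf T}_j
\left[\frac{p_i\cdot p_j}{(z\cdot p_i)(z\cdot p_j)}\right]^{1-\ep+\omega/2}.
\label{det}
\eeq
Let $\hat F_B$ be the column of its bare matrix elements for the two sources, integrated over the direction of $z$. When this detector is renormalized together with the quark and gluon detectors, the anomalous dimensions and matrix elements are regular \cite{CCSZ,W1}. Written for FFs, the evolution then takes the form
\beq
\theta D=aGD+uB,\qquad(\omega+2\theta)B=avD+ahB .
\label{mix}
\eeq
The matrix $G$, column $u$, row $v$ and scalar $h$ are regular, and at the origin $u=4(C_F,C_A)^T$ and $v=(0,1)$. Up to the normalization of $\hat F_B$,
\beq
(\hat F,\hat F_B)={\cal C}{\cal Z},
\label{fact}
\eeq
where ${\cal C}$ is a regular $2\times3$ matrix and the columns of ${\cal Z}$ solve Eq.~(\ref{mix}). The first two columns are series in $a$ starting with $(1,0,0)^T$ and $(0,1,0)^T$. The third is $Q^{-\omega}$ times a series starting with $(D,B)=(-2u/\omega,1)$. If $h$ is dropped and $u,v$ are frozen at the origin, eliminating $B$ gives the improved DGLAP equation of Ref.~\cite{Albino}.

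Equations (\ref{mix}) and (\ref{fact}) are the factorization statement on which our resummation rests. They have been verified through two loops \cite{W1}, and we do not prove them here. Detectors with more colour charges may enter at higher orders, but power counting places them beyond our accuracy. Such a component is driven at $O(a^3)$ and so has weight at least 5. Its Born matrix elements can be subtracted using Eq.~(\ref{det}), since quartic Casimirs require a fourth loop. It therefore enters Eq.~(\ref{mix}) with a further factor of $a$ and affects only $m\ge6$, as was also found for multiplicities in Ref.~\cite{W2}. What we say about $m\ge6$ applies to the system (\ref{mix}).

\paragraph{Reciprocity.}
The eigenvalue $\gamma_+$ is related to its spacelike counterpart by \cite{DMS,CYZZ}
\beq
\gamma_+(\omega)=\gamma_+^S(\omega+2\gamma_+(\omega)),
\label{recip}
\eeq
and the $O(a^l)$ term of $\gamma_+^S(\omega)$ has a pole of order at most $l$. The classes $m\le5$ thus require the three-loop spacelike matrix \cite{VMV} and the terms $a^4/\omega^4$, $a^4/\omega^3$ and $a^5/\omega^5$. These are known in the $\MS$ scheme from BFKL resummation \cite{CC,BM}, and the last one vanishes.

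\subsection{Scheme Invariants}

The eigenvalues account for two of the four entries of $P$. For the other two, consider solutions of Eq.~(\ref{dglap}) proportional to $(r,1)^T$ and $(1,-t)^T$. They satisfy
\beq
\begin{split}
\theta r&=P_{gq}+(P_{qq}-P_{gg})r-P_{qg}r^2,\\
\theta t&=-P_{qg}+(P_{gg}-P_{qq})t+P_{gq}t^2 .
\end{split}
\label{ric}
\eeq
Let $(R_0,1)^T$ and $(1,-T_0)^T$ be the $+$ and $-$ eigenvectors of $P^{(0)}$. Equations (\ref{ric}) have unique finite solutions equal to $R_0$ and $T_0$ at $a=\ep=0$. To see this, divide by $a$. The part of a given degree in $a$ and $\ep$ then follows from lower degrees on inverting $(\ep+\beta_0a)\partial_a\mp\Delta_0$. This operator is triangular, and its diagonal entries $l\beta_0\mp\Delta_0$ are nonzero because $\Delta_0$ has a pole. We call the two solutions the $+$ and $-$ directions, and define
\beq
R(\omega,\ep)=r|_{a=0},\qquad T(\omega,\ep)=t|_{a=0}.
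\eeq
The uniqueness argument also holds for $\ep$-dependent kernels. A finite change of scheme $D\to VD$, with $V=1$ at $a=0$, therefore maps the $\pm$ directions to those of the new scheme, and leaves $R$ and $T$ unchanged.

\subsection{Cancellation of SGLs}

We now show that $R$, $T$ and $\gamma_-$ are regular. For the slow eigenvalue of the detector generator, regularity was noted in Ref.~\cite{W2}.

Replace $D_\Sigma$ temporarily by $D_\Sigma-\rho D_g$, so that $u=(0,4C_A)^T$ and $v=(0,1)$ at the origin. The operator $\partial=\theta/a$ does not lower the total degree in $a$, $\omega$ and $\ep$. We look for a solution $(D,B)=(e,a\chi)\phi$ of Eq.~(\ref{mix}), with $e=(1,e_2)^T$ and $\theta\phi=ak\phi$. This requires
\beq
\partial e+ke=Ge+u\chi,\qquad
ve=(\omega-2\ep-2b+2\theta+2ak-ah)\chi .
\label{right}
\eeq
We also look for a combination $\lambda D+\mu B$, with $\lambda=(1,\lambda_2)$, on which $\theta$ acts as multiplication by $ak'$. This requires
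\beq
\partial\lambda+\lambda G+\tfrac12\mu v=k'\lambda,\qquad
\lambda u=(\tfrac12\omega-\theta-\tfrac12ah+ak')\mu .
\label{left}
\eeq
Both pairs of equations have regular solutions. Suppose that these are known below some degree. The second equation of each pair fixes $e_2$ or $\lambda_2$ at that degree, and shows that they vanish at the origin. The second component of the first equation then fixes $\chi$ or $\mu$, because $u_2$ and $v_2$ are invertible. Its first component fixes $k$ or $k'$.

To connect this with $P$, return to the original basis. Write the first two columns of ${\cal Z}$ as a $2\times2$ block $Z_D$ above a row $YZ_D$. Then
\beq
(\omega+2\theta)Y+2Y(aG+uY)=a(v+hY).
\eeq
At order $a^l$ this is solved by dividing by $\omega-2l\ep$, so $Y$ is finite and $O(a)$. By Eq.~(\ref{fact}), $Z_D$ differs from $\hat F$, and hence from $Z$, by a finite change of scheme.

The solution $(e,a\chi)\phi$ is a series in $a$, and so is a combination of these two columns. Since $k$ has no pole, $e$ is the $-$ direction. Likewise $\lambda+\mu Y$ annihilates the $+$ direction. Thus
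\beq
e|_{a=0}\propto(1,-T)^T,\qquad\lambda|_{a=0}\propto(1,-R),
\label{ident}
\eeq
and $R$ and $T$ are regular. Finally, $\theta$ vanishes on finite quantities at $\ep=-b$, so there the equation for the $-$ direction becomes an eigenvalue equation. Hence $\gamma_-=ak|_{\ep=-b}$ is regular. In particular, its terms with $m\le5$ are already contained in the NLO result.

\section{Closed Form of the Resummed Matrix}
\label{closed}

We next reconstruct $P$ from the invariants. In the LO eigenbasis we write
\beq
P=W\tilde PW^{-1},\qquad
W=\begin{pmatrix}1&R_0\\-T_0&1\end{pmatrix},\qquad
\tilde P=\begin{pmatrix}\gamma_-+\delta&\Delta p\\ \Delta q&\gamma_+-\delta\end{pmatrix},
\label{basis}
\eeq
with $p,q=O(a)$. The determinant gives $\delta=\Delta(1-\Lambda)/2$, where $\Lambda=\sqrt{1-4pq}$. The invariants become
\beq
\frac{R-R_0}{1+T_0R}=\sum_{l\ge1}\tilde R_l(\omega)\ep^l,\qquad
\frac{T-T_0}{1+R_0T}=\sum_{l\ge1}\tilde T_l(\omega)\ep^l,
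\label{tilde}
\eeq
and are still regular. Define
\beq
f'=\frac a\Delta\,\partial_af,\qquad If=\int_0^a\frac{da}{a}\,\Delta f,\qquad s=I1 .
\eeq
In this basis Eqs.~(\ref{ric}) read
\beq
(\ep+b)\tilde r'=-p+\Lambda\tilde r+q\tilde r^2,\qquad
(\ep+b)\tilde t'=q-\Lambda\tilde t-p\tilde t^{\,2}.
\label{rict}
\eeq
In the $\MS$ scheme $p$ and $q$ do not depend on $\ep$. Expanding $\tilde r=\sum r_l\ep^l$ and $\tilde t=\sum t_l\ep^l$, and setting $\tilde R_0=\tilde T_0=0$, we therefore obtain
\beq
\begin{aligned}
r_l&=\tilde R_l+Ir_l', & t_l&=\tilde T_l+It_l',\\
p&=\Lambda r_0+qr_0^2-br_0', & q&=\Lambda t_0+pt_0^2+bt_0',\\
r_l'&=\Lambda r_{l+1}+q(\tilde r^2)_{l+1}-br_{l+1}',\quad &
t_l'&=-\Lambda t_{l+1}-p(\tilde t^{\,2})_{l+1}-bt_{l+1}' .
\end{aligned}
\label{iter}
\eeq
This system has exactly one solution as a series in $a$. Indeed, $I$, $b$, $r_0$ and $t_0$ all raise the order in $a$, so the three lines, used in turn, give each order from the lower ones. They also raise the weight, so the same iteration gives each class in finitely many steps.

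All the integrals are elementary. Put
\beq
\gamma=\gamma_+,\qquad j=\omega+2\gamma,\qquad\ell=\omega\ln(j/\omega).
\eeq
By Eq.~(\ref{recip}), $\gamma$ is a power series in $a/j$ and $j$ of the form $4C_A(a/j)(1+\dots)$. Inverting it gives $a=\gamma jE$, where $E$ is a power series in $\gamma$ and $\omega$ starting with $1/(4C_A)$. Then $b$, $\gamma_-/\gamma$ and $\Delta/\gamma$ are also power series in $\gamma$ and $\omega$, and at fixed $\omega$
\beq
If=\int_0^\gamma d\gamma\,\frac\Delta\gamma\left(2-\frac\omega j+\gamma\,\partial_\gamma\ln E\right)f .
\label{Igam}
\eeq
Polynomials in $\gamma$, $\omega$ and $\ell$ are integrated by
\beq
\int\frac\omega j\,\ell^{\,l}d\gamma=\frac{\ell^{\,l+1}}{2(l+1)},\qquad
\int j^i\ell^{\,l}d\gamma=\frac{j^{i+1}\ell^{\,l}}{2(i+1)}-\frac{l\omega}{i+1}\int j^i\ell^{\,l-1}d\gamma .
\label{ints}
\eeq
It follows that \emph{through any class $m$, each entry of $P$ is $\gamma$ times a polynomial of degree at most $m-1$ in $\gamma$, $\omega$ and $\ell$.} No higher polylogarithm occurs.

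The individual classes are obtained by expanding $\gamma$ about the double logarithmic solution
\beq
\gamma_{\rm DL}=\tfrac14\left(\sqrt{\omega^2+32C_Aa}-\omega\right).
\eeq
This can introduce only the denominators $\omega+4\gamma_{\rm DL}$ and $\omega+2\gamma_{\rm DL}$. As $\omega\to0$ at fixed $a$, these stay nonzero and $\ell\to0$. Every class therefore has a first moment.

\section{N$^4$LL Improved DGLAP Evolution}

For $m\le5$ we need $R=\sum R_{il}\omega^i\ep^l$ and $T=\sum T_{il}\omega^i\ep^l$ for $i+l\le4$. The coefficient of $\ep^l$ first appears in $P^{(l)}$, so the NNLO results leave six constants with $l\ge3$ undetermined. We obtain these from the values of $R$ and $T$ on four lines in the $(\omega,\ep)$ plane.

\subsection{Collinear Poles}

For the third column of ${\cal Z}$, the combination $\lambda D+\mu B$ is $Q^{-\omega}$ times a series in $a$, while $\theta$ multiplies it by $ak'$. It must therefore vanish.

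At order $a^0$ this column has a pole at $\omega=0$, and at order $a$ it acquires a pole at $\omega=-2\ep$. By Eq.~(\ref{mix}), neither residue has a $B$ component. Both are thus annihilated by $\lambda|_{a=0}$ and, by Eq.~(\ref{ident}), are proportional to $(R,1)^T$. By Eq.~(\ref{fact}), they are also the residues of $\hat F_B$.

At Born level, colour conservation makes Eq.~(\ref{det}) proportional to the Casimir of the hard partons. Hence, for all $\ep$,
\beq
R(0,\ep)=\rho .
\label{R0}
\eeq

The pole at $\omega=-2\ep$ arises from a pair of partons at a small angle $\vartheta$ \cite{CCSZ,W1}. The integral of Eq.~(\ref{det}) over directions near the pair scales as $\vartheta^{-\omega}$. The pair is produced with measure $d\vartheta^2(\vartheta^2)^{-1-\ep}dx\,[x(1-x)]^{-2\ep}$ times a $d$-dimensional splitting kernel. Its colour weight $-2{\bf T}_i\cdot{\bf T}_j$ is $C_A$ for $qg$ and $gg$, and $2C_F-C_A$ for $q\bar q$. With $\bar x=1-x$, the ratio of the residues for the two sources is
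\beq
\begin{split}
R(-2\ep,\ep)&=
\frac{\rho\int_0^1dx\,(x\bar x)^{-2\ep}\left[\frac{1+x^2}{\bar x}-\ep\bar x\right]}
{\int_0^1dx\,(x\bar x)^{-2\ep}\left[\frac x{\bar x}+\frac{\bar x}x+x\bar x-\frac\kappa2\left(1-\frac{2x\bar x}{1-\ep}\right)\right]}\\
&=\frac{\rho\,(1-\ep)(3-4\ep)(2-5\ep+\ep^2)}{3(1-\ep)(1-2\ep)(2-3\ep)+\kappa\ep(2-5\ep+4\ep^2)} .
\end{split}
\label{R2}
\eeq

\subsection{Soft Poles}

By Eq.~(\ref{ident}), $\hat F\,(1,-T)^T$ is a regular vector times $\phi=\exp[-\int_0^ak\,da/(\ep+b)]$. At each order in $a$, its only denominators are powers of $\ep$. The soft poles of $\hat F$ at $\omega=2l\ep$ \cite{Vogt} must therefore cancel in this combination. At order $a$ only an observed gluon produces such a pole, so
\beq
T(2\ep,\ep)=0 .
\label{T2}
\eeq
At order $a^2$ we obtain $T(4\ep,\ep)=s_q/s_g$, where $s_q$ and $s_g$ are the coefficients of the two-loop soft spectra of (anti)quarks and gluons. The two spectra have the same dependence on the observed momentum.

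To compute them, let the light cone components of the unobserved soft parton be $x_1$ and $x_2$ times those of the observed one, and let $\varphi$ be their relative azimuth. Define
\[
X=x_1+x_2,\qquad\sigma=X-2\sqrt{x_1x_2}\cos\varphi,\qquad f=\frac1{(1+x_1)(1+x_2)} .
\]
Let $\langle\,\cdot\,\rangle$ denote $\int_0^\infty dx_1dx_2\,(x_1x_2)^{-\ep}$ combined with the average over directions in $2-2\ep$ dimensions. After scaleless terms are dropped, the double soft and one-loop soft currents of Ref.~\cite{CG} give, in a common normalization,
\beq
\begin{split}
s_q&=2n_f(J_1-J_0),\\
s_g&=C_A\left[2(1-\ep)J_0-4J_1+J_2-2H^2\Omega\,\ep^{-2}\cos\pi\ep\right].
\end{split}
\label{sqsg}
\eeq
The last term is the virtual correction. Here $H=\pi\ep/\sin\pi\ep$, $\Omega=\Gamma^2(1-\ep)/\Gamma(1-2\ep)$ and
\[
J_0=\left\langle\frac{(x_1-x_2)^2f^2}{\sigma^2}\right\rangle,\quad
J_1=\left\langle\frac f\sigma\right\rangle,\quad
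J_2=-\left\langle\frac{Xf}{x_1x_2}\left(\frac X\sigma-1\right)\right\rangle .
\]

We take $-\frac12<\ep<0$ and, by symmetry, $x_2/x_1=e^{-2\eta}\le1$. The angular average of $1/\sigma$ is $\Phi/\sqrt{x_1x_2}$, where
\[
\Phi=\sum_{l\ge0}c_le^{-(2l+1)\eta},\qquad c_l=\frac{(1+\ep)_l}{(1-\ep)_l} .
\]
Put $M=\sinh2\ep\eta/\sinh\eta$ and $A=4\pi/\sin2\pi\ep$, and let a dot denote $d/d\eta$. Integration over $x_1$ gives
\beq
\begin{aligned}
J_1&=A\int_0^\infty\!d\eta\,\Phi M,\\
J_2&=-2A\int_0^\infty\!d\eta\,\coth\eta\,\sinh2\ep\eta\,(2\Phi\cosh\eta-1),\\
K\equiv\langle Xf^2/\sigma\rangle&=-A\int_0^\infty\!d\eta\,\coth\eta\,\Phi\dot M,\\
H^2=\langle f^2\rangle&=-\frac A2\int_0^\infty\!d\eta\,\frac{\dot M}{\sinh\eta}.
\end{aligned}
\eeq

Termwise integration gives $J_1=\frac A2\sum_l\partial c_l/\partial l$. This sum telescopes, because $(1+2\ep)c_l$ is the forward difference of $(l-\ep)c_l$. The derivative of the latter is $\pi\ep\cot\pi\ep$ at $l=0$ and vanishes as $l\to\infty$. Hence
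\beq
J_1=-\frac{H^2}{\ep(1+2\ep)} .
\eeq

Next, $\Phi$ and $M$ obey
\[
\dot\Phi+(1+2\ep)\Phi\coth\eta=\frac{\ep}{\sinh\eta},\qquad
\ddot M+2\dot M\coth\eta=(4\ep^2-1)M .
\]
Insert the first equation in $K$, integrate by parts and use the second. This gives $(3+2\ep)K=(1-4\ep^2)J_1+2\ep H^2$. An integration by parts in $\cos\varphi$ shows that $(x_1-x_2)^2/\sigma^2$ has the same angular average as $(1+2\ep)X/\sigma-2\ep$. Therefore
\beq
J_0=(1+2\ep)K-2\ep H^2=-\frac{H^2}{\ep(3+2\ep)} .
\eeq

In $J_2$ we write
\[
\coth\eta\,(2\Phi\cosh\eta-1)=\frac{2\Phi}{\sinh\eta}+(2\Phi\sinh\eta-1)-(\coth\eta-1).
\]
The first term contributes $-4J_1$. Integrated against $\sinh2\ep\eta$, the last bracket gives $(1-\pi\ep\cot\pi\ep)/(2\ep)$, and the middle one gives
\[
\frac12\sum_{l\ge1}\frac{(\ep)_l}{(1-\ep)_l}\left(\frac1{l-\ep}-\frac1{l+\ep}\right)=\frac{1-H\Omega}{2\ep}.
\]
Here we used the symmetry of $(\ep)_l/(1-\ep)_l$ under $l\to-l$, and Dougall's bilateral sum ${}_2H_2(\ep,\ep;1-\ep,1+\ep;1)=H\Omega$ \cite{AAR}. Thus
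\beq
J_2=-4J_1-\frac{2H^2}{\ep^2}\left(1-\frac\Omega{\cos\pi\ep}\right).
\eeq

Substituting these integrals in Eq.~(\ref{sqsg}), we find
\beq
\begin{split}
T(4\ep,\ep)&=\frac{2n\ep}{3-3\ep-3\ep^2-2\ep^3-(1+2\ep)(3+2\ep)\,\Omega\sin\pi\ep\tan\pi\ep}\\
&=\frac{2n}3\left[\ep+\ep^2+(2+6\zeta_2)\ep^3+\left(\tfrac{11}3+28\zeta_2\right)\ep^4+\dots\right].
\end{split}
\label{T4}
\eeq

\subsection{The N$^4$LL+NNLO Scheme}

We need $p$ and $q$ through weight 4. Without its nonlinear terms, Eq.~(\ref{iter}) gives $p=\sum\tilde R_l(I-b)^l1$ and $q=\sum\tilde T_l(-I-b)^l1$.

By Eq.~(\ref{R0}), every $\tilde R_l$ contains a factor $\omega$. So $p$ and $\tilde r$ have weight at least 2, while $q$ and $\tilde t$ have weight at least 1. The nonlinear terms of the first of Eqs.~(\ref{rict}) then begin at weight 5 and can be dropped. Those of the second begin at weight 4. Inserting the leading solutions $p=\tilde R_1s$, $q=-\tilde T_1s$ and $\tilde t=\tilde T_1(\ep-s)$, they become
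\[
2pq\tilde t-p\tilde t^{\,2}=\tilde R_1\tilde T_1^2(s^3-\ep^2s).
\]
The equation is satisfied at this weight if $\tilde t$ is shifted by $\tilde R_1\tilde T_1^2(s^3/6-\ep s^2/2)$, which vanishes at $a=0$, and $q$ by $-\frac56\tilde R_1\tilde T_1^2s^3$. Up to terms with $m\ge6$, we conclude that
\beq
\boxed{\begin{gathered}
P=W\begin{pmatrix}\gamma_-+\Delta pq&\Delta p\\ \Delta q&\gamma_+-\Delta pq\end{pmatrix}W^{-1},\\
p=\sum_{l=1}^3\tilde R_l\,(I-b)^l1,\qquad
q=\sum_{l=1}^4\tilde T_l\,(-I-b)^l1-\frac56\,\tilde R_1\tilde T_1^2s^3 .
\end{gathered}}
\label{main}
\eeq
The operator $I$ is evaluated with Eqs.~(\ref{Igam}) and (\ref{ints}).

Every coefficient in Eq.~(\ref{main}) is now determined. The nonlinear terms first affect $\Delta p$ and $\Delta q$ at $O(a^4)$. The published matrices $\tilde P^{(l)}=W^{-1}P^{(l)}W$ therefore give $\tilde R_{1,2}$ and $\tilde T_{1,2}$ through
\beq
\begin{aligned}
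\tilde P^{(1)}_{12}&=\tilde R_1\Delta_0(\Delta_0-\beta_0),\qquad
\tilde P^{(1)}_{21}=-\tilde T_1\Delta_0(\Delta_0+\beta_0),\\
\tilde P^{(2)}_{12}&=\tilde R_1\left[\Delta_1(\tfrac32\Delta_0-\beta_0)-\Delta_0\beta_1\right]
+\tilde R_2\Delta_0(\Delta_0-\beta_0)(\tfrac12\Delta_0-\beta_0),\\
\tilde P^{(2)}_{21}&=-\tilde T_1\left[\Delta_1(\tfrac32\Delta_0+\beta_0)+\Delta_0\beta_1\right]
+\tilde T_2\Delta_0(\Delta_0+\beta_0)(\tfrac12\Delta_0+\beta_0).
\end{aligned}
\label{match}
\eeq
By Eq.~(\ref{tilde}), this fixes all $R_{il}$ and $T_{il}$ with $l\le2$. Equations (\ref{R0}), (\ref{R2}), (\ref{T2}) and (\ref{T4}) supply the remaining six:
\beq
\begin{aligned}
R_{03}&=R_{04}=0,\\
R_{13}&=8R_{40}-4R_{31}+2R_{22}+\frac\rho{648}\left(621+783\kappa-408\kappa^2+68\kappa^3-4\kappa^4\right),\\
T_{03}&=-8T_{30}-4T_{21}-2T_{12},\\
T_{13}&=-120T_{40}-28T_{31}-6T_{22}+\frac n9(11+84\zeta_2),\\
T_{04}&=-16T_{40}-8T_{31}-4T_{22}-2T_{13}.
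\end{aligned}
\label{const}
\eeq

Following Ref.~\cite{Albino}, we add the classes $m\le5$ of Eq.~(\ref{main}) to the NNLO matrix and subtract their expansion through $O(a^3)$. Every pole of the NNLO matrix at $\omega=0$ has $m\le5$. The FO remainder is therefore free of such poles, and the combined kernel has a limit as $\omega\to0$.

In this limit $p$ vanishes in every class, since all $\tilde R_l$ do. Hence $(C_F,C_A)^T$ is an eigenvector of $P$, that is,
\beq
\rho^{-1}P_{gq}-P_{gg}=\rho P_{qg}-P_{qq}\qquad(\omega=0).
\eeq
Kniehl and Kotikov noticed this relation in the NNLL results \cite{KK}. It is seen here to follow from Eq.~(\ref{R0}), and to persist in the higher classes. It concerns $\MS$ FFs, and does not imply Casimir scaling of measured multiplicities.

\section{Comparisons with Known Results}

\subsection{Two and Three Loops}

Below weight 4 our conditions are overdetermined, which provides a test. We set $C_A=1$ in this section. Besides their poles, we need the $O(\omega^0)$ terms of the two-loop splitting functions,
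\[
\begin{aligned}
P^{(1)}_{qq}&:\ \rho(2\rho-1)(13-12\zeta_2+8\zeta_3)+\tfrac{634}{27}\nu,\\
P^{(1)}_{qg}&:\ n\left(\tfrac{796}{27}-\tfrac{16}3\zeta_2+4\rho\right),\\
P^{(1)}_{gq}&:\ \rho\left(-\tfrac{1126}{27}-12\zeta_2+72\zeta_3\right)+\rho^2(27+24\zeta_2-80\zeta_3),\\
P^{(1)}_{gg}&:\ \tfrac{160}{27}+\left(\tfrac{76}{27}+\tfrac{16}3\zeta_2\right)n-\tfrac{88}3\nu .
\end{aligned}
\]
Let $w=\nu(11-2\kappa)/36$ and $y=(1-\rho)(\frac58-\zeta_2)-w$. From $P^{(0)}$, $P^{(1)}$ and the four boundary values, with no three-loop input, we obtain
\beq
\begin{split}
T=\frac n3&(\omega-2\ep)\Big[1+\tfrac{\kappa-1}6\omega+\tfrac{5-2\kappa}3\ep
+\left(\tfrac{2\kappa^2+9\kappa-11}{72}-y\right)\omega^2\\
&+\left(\tfrac{17}{18}+\zeta_2-\tfrac34\rho+\tfrac{11\kappa-12\kappa^2}{36}+4y-2w\right)\omega\ep\\
&+\left(\tfrac23+2\zeta_2+3\rho+\tfrac{8\kappa^2-29\kappa}9+8w\right)\ep^2+\dots\Big]
\end{split}
\label{Texp}
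\eeq
and
\beq
\begin{aligned}
R_{10}/\rho&=\tfrac{1+\kappa}6,\qquad
R_{20}/\rho=\tfrac{2\kappa^2+13\kappa-15}{72}-y,\qquad
R_{11}/\rho=\tfrac{23\kappa-9}{36}-2y,\\
R_{30}/\rho&=\tfrac{499-65\kappa+48\kappa^2+4\kappa^3}{864}-\tfrac{9\rho}{16}-(1-\rho)\zeta_3
-\tfrac{\nu(61+2\kappa^2)}{216}+\tfrac{y(4\nu-13-4\kappa)}{12},\\
R_{21}/\rho&=\tfrac{-919+533\kappa+92\kappa^2+\nu(382-236\kappa-8\kappa^2)}{432}
-\tfrac{\rho(1+\nu)}4+\tfrac{13\rho^2}8-\tfrac{\kappa+\nu}3\zeta_2\\
&\quad-\tfrac34(1-\rho)(1-2\rho)\zeta_2+\tfrac12(1-\rho)(5-2\rho)\zeta_3+\tfrac{y(16\nu-35-4\kappa)}6,\\
R_{12}&=2R_{21}-4R_{30}+\tfrac\rho{108}(45+63\kappa-22\kappa^2+2\kappa^3).
\end{aligned}
\label{Rexp}
\eeq
The coefficients $T_{01}$, $T_{11}$ and $R_{11}$ can be found either from $P^{(1)}$ or from the boundary values, and the two determinations agree.

Through Eq.~(\ref{match}), $T_{12}$ and $R_{12}$ predict two of the three-loop coefficients of $x^{-1}\ln x$ from the other logarithms at that order. We find
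\[
\begin{aligned}
P^{(2)}_{qg}&:\ n\left(40+\tfrac{64}3\zeta_2-\tfrac{256}{27}\kappa\right),\\
P^{(2)}_{gg}&:\ \tfrac8{27}\big[4076-990\zeta_2-972\zeta_3+(739-36\zeta_2)n\\
&\qquad\quad-(1819-144\zeta_2)\nu+108\rho\nu+46n\kappa\big].
\end{aligned}
\]
Both agree with Refs.~\cite{MV,AMV} in every colour factor. This tests Eqs.~(\ref{R2}) and (\ref{T4}) through $\ep^3$. Their $\ep^4$ terms, which enter Eq.~(\ref{const}), first contribute to $P$ at four loops.

The input (\ref{mix}) can also be tested at $m=5$, since $\gamma_-$ must have no term $a^3/\omega$. For SU(3), with $C_A$ restored, this requires the constant term of $xP_{qq}^{(2)}$ at small $x$ to be $479.87\,n_f-1.580\,n_f^2$. That is the known value \cite{MV,VMV}.

\subsection{Higher Orders}

At the lowest weight $s=2\gamma-\ell/2$, and Eqs.~(\ref{main}) and (\ref{Texp}) give
\beq
P_{qg}=\frac n3\,\gamma\,(\omega+4\gamma-\ell)+\dots
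\eeq
This is the NLL formula that Ref.~\cite{KVY} identified from its series, including the LO constant. At $m=4$ we have checked that the part of the $\omega^{-4}$ pole of $P^{(3)}_{qg}$ linear in $n_f$ agrees with Ref.~\cite{Vogt}.

The first terms beyond the results of Ref.~\cite{Vogt} are the $\omega^{-4}$ poles of $P^{(3)}_{gg}$ and $P^{(3)}_{gq}$. We take the trace from Eq.~(\ref{recip}), the known $P_{qq}^{(3)}$ and $P_{qg}^{(3)}$ from Ref.~\cite{Vogt}, and use
\[
P_{gq}=(1+R_0T_0)\Delta p+R_0(P_{gg}-P_{qq})+R_0^2P_{qg},
\]
which follows from Eq.~(\ref{basis}). With Eq.~(\ref{Rexp}) the results are
\beq
\begin{split}
\tfrac1{512}P^{(3)}_{gg}\big|_{\omega^{-4}}&=\tfrac{1405}{16}-\tfrac{99}4\zeta_2-\tfrac{33}2\zeta_3\\
&\quad+n\left[\tfrac{1381}{72}-\tfrac52\zeta_2-\left(\tfrac{26159}{648}-\tfrac{47}9\zeta_2\right)\rho
+\left(\tfrac{10}9+\tfrac29\zeta_2\right)\rho^2\right]\\
&\quad+n^2\left[\tfrac{19}{12}-\tfrac{637}{162}\rho+\tfrac{133}{81}\rho^2\right]+\tfrac1{54}n^3(1-2\rho),
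\end{split}
\label{gg4}
\eeq
\beq
\begin{split}
\tfrac1{512\rho}P^{(3)}_{gq}\big|_{\omega^{-4}}&=\tfrac{66971}{1296}-\tfrac{97}6\zeta_2+\tfrac{31}3\zeta_3
+\left(\tfrac{655}{48}+\tfrac7{12}\zeta_2-\tfrac{187}6\zeta_3\right)\rho\\
&\quad+\left(\tfrac{169}{24}-\tfrac{13}2\zeta_2+\tfrac{13}3\zeta_3\right)\rho^2+\tfrac1{324}n^2(73-88\rho)\\
&\quad+n\left[\tfrac{10921}{1296}-\tfrac56\zeta_2-\left(\tfrac{1597}{162}-\tfrac89\zeta_2\right)\rho
+\left(\tfrac1{36}+\tfrac29\zeta_2\right)\rho^2\right].
\end{split}
\eeq
The $C_F=0$ part of Eq.~(\ref{gg4}) belongs to the series obtained in Ref.~\cite{KVY}.

\section{Conclusions}

Given DGLAP/BFKL mixing and reciprocity, the SGLs of the timelike $\MS$ matrix are generated by one eigenvalue and three regular functions. We have determined these functions far enough to sum five classes in all four entries. This extends the scheme of Ref.~\cite{Albino} to NNLO with no pole at $\omega=0$ left unresummed.

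We have not resummed the coefficient functions, for which NNLL results are given in Ref.~\cite{KVY}, and we have made no fit to data. The class $m=6$ would need the simple poles of the four-loop matrix, further boundary values of $R$ and $T$, and a study of detectors with more than two colour charges.

\begin{thebibliography}{99}
\bibitem{MV} S.~Moch and A.~Vogt, Phys.\ Lett.\ B659 (2008) 290, arXiv:0709.3899.
\bibitem{AMV} A.~A.~Almasy, S.~Moch and A.~Vogt, Nucl.\ Phys.\ B854 (2012) 133, arXiv:1107.2263.
\bibitem{CYZZ} H.~Chen, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, Chin.\ Phys.\ C45 (2021) 043101, arXiv:2006.10534.
\bibitem{Albino} S.~Albino, \emph{Soft Gluon Logarithmic Resummation and Hadron Mass Effects in Single Hadron Inclusive Production} (2005); S.~Albino, B.~A.~Kniehl, G.~Kramer and W.~Ochs, Phys.\ Rev.\ D73 (2006) 054020.
\bibitem{Vogt} A.~Vogt, JHEP 10 (2011) 025, arXiv:1108.2993.
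\bibitem{KVY} C.-H.~Kom, A.~Vogt and K.~Yeats, JHEP 10 (2012) 033, arXiv:1207.5631.
\bibitem{AKRS} D.~P.~Anderle, T.~Kaufmann, F.~Ringer and M.~Stratmann, arXiv:1611.03371.
\bibitem{BS} I.~Borsa and M.~Stratmann, arXiv:2610.28207.
\bibitem{NR} D.~Neill and F.~Ringer, arXiv:2003.02275; D.~Neill, arXiv:2010.02934.
\bibitem{CCSZ} C.-H.~Chang, H.~Chen, D.~Simmons-Duffin and H.~X.~Zhu, arXiv:2506.06431.
\bibitem{W1} Z.~Wang, arXiv:2612.44706.
\bibitem{W2} Z.~Wang, arXiv:2612.50861.
\bibitem{CH} S.~Catani and F.~Hautmann, Nucl.\ Phys.\ B427 (1994) 475.
\bibitem{CC} M.~Ciafaloni and D.~Colferai, JHEP 09 (2005) 069; M.~Ciafaloni, D.~Colferai, G.~P.~Salam and A.~M.~Sta\'sto, Phys.\ Lett.\ B635 (2006) 320.
\bibitem{DMS} Yu.~L.~Dokshitzer, G.~Marchesini and G.~P.~Salam, Phys.\ Lett.\ B634 (2006) 504; B.~Basso and G.~P.~Korchemsky, Nucl.\ Phys.\ B775 (2007) 1.
\bibitem{VMV} A.~Vogt, S.~Moch and J.~A.~M.~Vermaseren, Nucl.\ Phys.\ B691 (2004) 129.
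\bibitem{BM} M.~Bonvini and S.~Marzani, JHEP 06 (2018) 145, arXiv:1805.06460.
\bibitem{CG} S.~Catani and M.~Grazzini, Nucl.\ Phys.\ B570 (2000) 287; B591 (2000) 435.
\bibitem{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions} (Cambridge, 1999), Sec.~2.8.
\bibitem{KK} B.~A.~Kniehl and A.~V.~Kotikov, arXiv:1702.03193; see also arXiv:1712.06045.
\end{thebibliography}

\end{document}
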